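\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cc}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On near unitary equivalence of commuting shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timko \cite{Timko}, extending work of Agler, Knese, and McCarthy \cite{AKM},
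proved that two cyclic $n$-tuples of commuting shifts with the same
annihilator are nearly unitarily equivalent, provided that this annihilator
defines a curve. We give a short proof by linear algebra over the field
$\CC(z)$. A count of equations and unknowns and one quadratic identity replace
the function theory on Riemann surfaces. The argument also shows that
virtually similar $n$-tuples of shifts of finite multiplicity are nearly
unitarily equivalent, which answers a question stated in \cite{Timko2}.
\end{abstract}

\section{Introduction}

Agler, Knese, and McCarthy \cite{AKM} showed that the minimal polynomial of a
cyclic algebraic pair of commuting shifts determines the pair, up to passing
to invariant subspaces of finite codimension. Timko \cite{Timko} obtained the
corresponding theorem for $n$-tuples. We give an elementary proof of that
theorem.

First we fix the terminology. A \textit{shift} is an isometry $V$ on a Hilbert
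space $\Hil$ with $\bigcap_k V^k\Hil=\{0\}$, and its \textit{multiplicity} is
$\dim\ker V^*$. For an $n$-tuple $\VV=(V_1,\dots,V_n)$ of commuting
isometries, $\Ann(\VV)$ is the ideal of all $p\in\CC[\XX]=\CC[X_1,\dots,X_n]$
with $p(\VV)=0$, and $Z(\Ann(\VV))$ is its zero set in $\CC^n$. A set
$S\subseteq\Hil$ is \textit{cyclic} if the vectors $p(\VV)h$, with
$p\in\CC[\XX]$ and $h\in S$, span a dense subspace. We call $\VV$
\textit{cyclic} if a single vector suffices. Two $n$-tuples are \textit{nearly
unitarily equivalent} if each is unitarily equivalent to a restriction of the
other to a closed invariant subspace of finite codimension. The following
example shows why unitary equivalence would be too much to ask for.

\begin{example}
For $|c|<1$, let $(V_1,V_2)$ be multiplication by $(z^3,z^2)$ on the subspace
$\Hil_c=\CC(1+cz)+z^2H^2$ of the Hardy space. The annihilator is generated by
$X_1^2-X_2^3$. The vector $f=1+cz$ is cyclic and spans
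$\ker V_1^*\cap\ker V_2^*$. Since
$\langle V_2f,V_1f\rangle/\|f\|^2=c/(1+|c|^2)$, no two of these pairs are
unitarily equivalent. However, multiplication by $z^2$ embeds any $\Hil_c$ in
any $\Hil_{c'}$ with codimension $2$.
\end{example}

Our main objective is the following, which is \cite[Thm.~7.2]{Timko}.
\begin{quotation}
\noindent\textbf{Theorem \ref{Main}.} Any two cyclic $n$-tuples $\VV$, $\WW$
of commuting shifts with $\Ann(\VV)=\Ann(\WW)$ and $\dim Z(\Ann(\VV))=1$ are
nearly unitarily equivalent.
\end{quotation}
The proof is complete by the end of Section \ref{Sec:NUE}. We represent $\VV$
and $\WW$ by matrices over $\CC(z)$. Cyclicity makes the two tuples of
matrices similar over that field. We then show that the similarity can be
chosen unitary on the unit circle, and remove its poles with a Blaschke
product.

The last two sections are supplements. Two $n$-tuples are \textit{virtually
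similar} \cite{Timko2} if each is similar to a restriction of the other to a
closed invariant subspace of finite codimension.
\begin{quotation}
\noindent\textbf{Theorem \ref{Virtual}.} Virtually similar $n$-tuples of
commuting shifts of finite multiplicity are nearly unitarily equivalent.
\end{quotation}
This is stated as an open question in \cite{Timko2}, where it is traced to
\cite{AKM} and settled in a special case. We know of no earlier proof in
general. Finally, Theorem \ref{Decomp} recovers the decomposition theorem
\cite[Thm.~5.4]{Timko}, the other principal result of that paper.

The proofs of Theorem \ref{Main} in \cite{AKM} (for $n=2$) and \cite{Timko}
desingularize the curve and compare a spectral measure with harmonic measure.
They use the work of Wermer and of Ahern and Sarason on hypo-Dirichlet
algebras, Forelli's lemma, and a construction of nearly outer functions that
rests on work of Khavinson. The classification up to virtual similarity in
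\cite{Timko2} uses vector bundles over the same Riemann surface. None of this
is needed here, and singular or reducible curves need no separate treatment.

Several of our ingredients are known, although we prove them in full. The
rational model of Lemma \ref{Model} appears in \cite[\S1]{AKM} and
\cite[\S6]{Timko}, and Blaschke products are used much as we use them in
\cite[Prop.~3.6]{AKM}. Lemma \ref{Squares} is a form of Witt's theorem
\cite{Witt} on sums of squares in the function field of a real curve. Its
proof combines Tsen's counting argument \cite{Tsen} with an explicit version
of the method of Pfister \cite{Pfister}. Trace forms like the one in Lemma
\ref{Trace} are an established tool for constructing matrices with a given
characteristic polynomial; see Hanselka \cite{Hanselka}. Our contribution is
to show that these ideas settle the equivalence problem for shifts.

\section{Preliminary Material}

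This section lists the three textbook facts that we quote and introduces an
inner product with rational values. We write $\DD$ for the open unit disc and
$\TT$ for the unit circle.

\begin{proposition}[{\cite[Cor.~9.5.4]{CLO}}]\label{TwoVars}
If $\mc{I}\subseteq\CC[\XX]$ is an ideal with $\dim Z(\mc{I})\leq1$, then
$\mc{I}\cap\CC[X_i,X_j]\neq\{0\}$ for $i\neq j$.
\end{proposition}

\begin{corollary}\label{Relation}
Let $\VV$ be an $n$-tuple of commuting isometries with
$\dim Z(\Ann(\VV))\leq1$. For all $i,j$ there are a non-zero one-variable
polynomial $q$ and an $r\in\CC[\XX]$ such that $q(V_i)=V_j\,r(\VV)$.
\end{corollary}
\begin{proof}
This is trivial for $i=j$. Otherwise, write a non-zero element of
$\Ann(\VV)\cap\CC[X_i,X_j]$ as $X_j^k(q(X_i)-X_jr)$ with $q\neq0$, and cancel
the injective operator $V_j^k$.
\end{proof}

\begin{proposition}[{see \cite[Thm.~I.7.2]{Hartshorne}}]\label{Count}
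A system of homogeneous quadratic equations over $\CC$ with more unknowns than
equations has a non-zero solution.
\end{proposition}

Let $H^2_d$ be the $\CC^d$-valued Hardy space on $\DD$, and let $T_G$ denote
multiplication by a bounded analytic matrix function $G$.

\begin{proposition}[{\cite[Ch.~I and V]{NFBK}}]\label{Commutant}
A shift of finite multiplicity $d$ is unitarily equivalent to $T_{zI}$ on
$H^2_d$. Every bounded operator $H^2_d\to H^2_{d'}$ that intertwines the
multiplications by $z$ has the form $T_G$, and it is an isometry exactly when
$G$ is isometric almost everywhere on $\TT$.
\end{proposition}

Set $\FF=\CC(z)$. For a scalar, vector, or matrix $A$ over $\FF$, define
$A^*(z)=\cc{A(1/\cc{z})}^{\,t}$. This is again rational, and on $\TT$ it is
the pointwise adjoint of $A$. We give $\FF^d$ the Hermitian form
$[u,v]=v^*u\in\FF$. Evaluation on $\TT$ shows that
\begin{equation}\label{Pos}
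[u_1,u_1]+\dots+[u_m,u_m]=0\quad\Longrightarrow\quad u_1=\dots=u_m=0.
\end{equation}
In particular, the form is non-degenerate on every $\FF$-subspace $M$. Hence
$\FF^d=M\oplus M^\bot$, and every $\FF$-linear operator on $M$ has a unique
adjoint. A square matrix $\Theta$ over $\FF$ is \textit{rational inner} if
$\Theta^*\Theta=I$ and $\Theta$ has no poles in $\cc{\DD}$.

\section{Finite Multiplicity}

Here we attach to $\VV$ a module that is finite dimensional over $\FF$, and we
identify this module when $\VV$ is cyclic.

\begin{lemma}\label{Model}
Let $\VV$ be an $n$-tuple of commuting shifts on $\Hil$.
\begin{enumerate}
\item[\rm(1)] If $\VV$ has a finite cyclic set and $\dim Z(\Ann(\VV))\leq1$,
then every $V_j$ has finite multiplicity.
\item[\rm(2)] If every $V_j$ has finite multiplicity, then $\VV$ is unitarily
equivalent to $(T_{\Theta_1},\dots,T_{\Theta_n})$ on some $H^2_d$, where the
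$\Theta_i$ are commuting rational inner matrices and $\Theta_n=zI$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Corollary \ref{Relation}, each of the commuting operators induced by
$V_1,\dots,V_n$ on $\Hil/V_j\Hil$ is annihilated by a non-zero polynomial.
They therefore generate a finite dimensional algebra. This algebra has a
finite cyclic set, so $\Hil/V_j\Hil$ is finite dimensional.

(2) Proposition \ref{Commutant} gives everything except rationality. Let
$e\in\CC^d$ be a constant function and put $f=V_ie=\Theta_ie$. For $k\geq1$ we
have $V_i^*V_n^{*k}f=V_n^{*k}e=0$. Since $\ker V_i^*$ is finite dimensional,
there is a non-trivial relation $\sum_{k=1}^Nc_kV_n^{*k}f=0$. In terms of
Taylor coefficients, this says that $(\sum_{k=1}^Nc_kz^{N-k})f$ is a
polynomial. Thus each column of $\Theta_i$ is rational.
\end{proof}

Let $\mc{A}=\FF[X_1,\dots,X_{n-1}]$, and regard $\CC[\XX]$ as a subring of
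$\mc{A}$ by setting $X_n=z$. For $\VV$ as in Lemma \ref{Model}(2), fix a model
$\Theta=(\Theta_1,\dots,\Theta_n)$ and identify $\VV$ with it. We write
$E_\VV$ for $\FF^d$, made into an $\mc{A}$-module by letting $X_i$ act as
$\Theta_i$.

\begin{lemma}\label{Cyclic}
If $\VV$ is a cyclic $n$-tuple of commuting shifts of finite multiplicity,
then $E_\VV\cong\mc{A}/\mc{A}\Ann(\VV)$.
\end{lemma}
\begin{proof}
Let $f\in H^2_d$ be cyclic. The vectors $p(\Theta(0))f(0)$, $p\in\CC[\XX]$,
form a dense subspace of $\CC^d$, hence all of $\CC^d$. Choose $p_1,\dots,p_d$
so that the $p_k(\Theta(0))f(0)$ form a basis. The determinant of the vectors
$p_k(\Theta)f(0)\in\FF^d$ does not vanish at $0$, so they form a basis of
$\FF^d$. Thus the constant vector $f(0)$ generates $E_\VV$, and $E_\VV$ is
isomorphic to the quotient of $\mc{A}$ by the annihilator of $E_\VV$.

Every element of $\mc{A}$ has the form $p/q(z)$ with $p\in\CC[\XX]$. It
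annihilates $E_\VV$ exactly when $p(\Theta)=0$, that is, when
$p\in\Ann(\VV)$.
\end{proof}

\section{Near Unitary Equivalence}\label{Sec:NUE}

We now turn to the main theorem.

\begin{theorem}\label{Main}
Any two cyclic $n$-tuples $\VV$, $\WW$ of commuting shifts with
$\Ann(\VV)=\Ann(\WW)$ and $\dim Z(\Ann(\VV))=1$ are nearly unitarily
equivalent.
\end{theorem}

The preceding section gives $E_\VV\cong E_\WW$. What remains is to find an
isomorphism that preserves the form $[\cdot,\cdot]$. Lemma \ref{Trace} does
this for simple submodules, using the factorization in Lemma \ref{Squares}.
Proposition \ref{Equiv} then returns to Hilbert space.

\subsection{Sums of Hermitian squares}

\begin{lemma}\label{Squares}
Let $K$ be a finite field extension of $\FF$, with an automorphism
$a\mapsto a^*$ of order two extending that of $\FF$. Assume that a finite sum
$\sum_ka_k^*a_k$ vanishes only when every $a_k$ does. Then every such sum
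equals $g^*g$ for some $g\in K$.
\end{lemma}
\begin{proof}
By induction it is enough to treat two non-zero terms. After dividing by one
of them, we must factor $t=1+b^*b$, where $b\in K$.

We first find $x,y,w\in K$, not all zero, such that
\begin{equation}\label{Conic}
x^2-ty^2=bw^2.
\end{equation}
Fix a basis $\beta_1,\dots,\beta_r$ of $K$ over $\FF$. We look for $x,y,w$
whose coordinates in this basis are polynomials in $z$ of degree at most $N$.
Their coefficients are $3r(N+1)$ complex unknowns. Let $D\in\CC[z]$ be a
common denominator for the coordinates of all the elements $\beta_k\beta_l$,
$t\beta_k\beta_l$, and $b\beta_k\beta_l$. The $r$ coordinates of
$D(x^2-ty^2-bw^2)$ are then polynomials of degree at most $2N+c$, with $c$
independent of $N$, and their coefficients are quadratic forms in the
unknowns. So \eqref{Conic} amounts to at most $r(2N+c+1)$ homogeneous
quadratic equations. For large $N$, Proposition \ref{Count} gives a non-zero
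solution.

The elements
\[ P=x^*x+ty^*y,\qquad Q=x^*y+y^*x,\qquad R=w^*w \]
are fixed by $*$. Multiplying \eqref{Conic} by its image under $*$ gives
$P^2-tQ^2=(t-1)R^2$, that is,
\[ P^2+R^2=t\,(Q^2+R^2). \]
By hypothesis, $P+R=x^*x+y^*y+(by)^*(by)+w^*w$ is non-zero, and hence so is
$P^*P+R^*R=P^2+R^2$. Therefore $Q^2+R^2\neq0$, and
$g=(P+\mathrm{i}R)/(Q+\mathrm{i}R)$ satisfies $g^*g=t$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

In the next two statements, $\VV$ and $\WW$ are any $n$-tuples of commuting
shifts of finite multiplicity, with models $\Theta$ and $\Psi$.

\begin{lemma}\label{Trace}
If $M\subseteq E_\VV$ and $M'\subseteq E_\WW$ are isomorphic simple
submodules, then some isomorphism $M\to M'$ preserves $[\cdot,\cdot]$.
\end{lemma}
\begin{proof}
Let $\mathfrak{m}\subseteq\mc{A}$ be the common annihilator of $M$ and $M'$.
By simplicity, $K=\mc{A}/\mathfrak{m}$ is a field over which $M$ and $M'$ are
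one dimensional. In particular, $K$ is a finite extension of $\FF$. Fix a
non-zero $u\in M$, so that $M=Ku$.

The class $\xi_i\in K$ of $X_i$ acts on $M$ as $\Theta_i$, which preserves the
form, so its adjoint is $\xi_i^{-1}$. It follows that $K$, acting on $M$, is
closed under adjoints, with
\[ \Big(\sum_\alpha f_\alpha\xi^\alpha\Big)^*
   =\sum_\alpha f_\alpha^*\xi^{-\alpha},\qquad f_\alpha\in\FF. \]
The same formula gives the adjoints on $M'$. If $\sum_ka_k^*a_k=0$ in $K$,
then $\sum_k[a_ku,a_ku]=0$, and every $a_k$ vanishes by \eqref{Pos}. Thus
Lemma \ref{Squares} applies to $K$.

Let $e_1,\dots,e_d$ be the standard basis of $\FF^d$, and write the orthogonal
projection of $e_k$ onto $M$ as $a_ku$. Choose $g\in K$ with
$g^*g=\sum_ka_k^*a_k$, and set $v=gu$. For $a\in K$, let $\Tr(a)$ be the trace
over $\FF$ of multiplication by $a$ on $K$. Since $M\cong K$, this is also the
trace of the operator $A$ on $\FF^d$ that equals $a$ on $M$ and $0$ on
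$M^\bot$. Hence
\[ \Tr(a)=\sum_k[Ae_k,e_k]=\sum_k[aa_ku,a_ku]=[ag^*gu,u]=[av,v]. \]
Taking $a=1$ shows that $v\neq0$, so $M=Kv$. Moreover,
\[ [av,bv]=\Tr(b^*a),\qquad a,b\in K. \]
The right side depends only on $\mathfrak{m}$. The same construction therefore
gives a generator $v'$ of $M'$ satisfying the same identity, and
$av\mapsto av'$ is the required isomorphism.
\end{proof}

\begin{proposition}\label{Equiv}
If $E_\VV\cong E_\WW$ as $\mc{A}$-modules, then $\VV$ and $\WW$ are nearly
unitarily equivalent.
\end{proposition}
\begin{proof}
If $M$ is a submodule of $E_\VV$, then $\Theta_iM=M$ by dimension. As
$\Theta_i$ preserves the form, $M^\bot$ is a submodule too. Thus $E_\VV$ is an
orthogonal direct sum of simple submodules, and so is $E_\WW$. By the
Jordan--H\"older theorem, the summands can be matched in isomorphic pairs. The
direct sum of the maps given by Lemma \ref{Trace} is a $d\times d$ matrix $U$
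over $\FF$ such that
\[ U^*U=I,\qquad U\Theta_i=\Psi_iU\quad(i=1,\dots,n). \]

The matrices $U$ and $U^*$ are bounded on $\TT$, so they have no poles there.
Multiplying $U$ by a finite Blaschke product preserves the equations above, so
we may assume that $U$ is rational inner. Then $T_U$ is an isometry and
$T_UV_i=W_iT_U$ for all $i$. Choose a finite Blaschke product $B$ such that
$BU^*$ has no poles in $\DD$. The range of $T_U$ contains
$U(BU^*)H^2_d=BH^2_d$, and so it has finite codimension. Exchanging $\VV$ and
$\WW$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Model}(1), all the $V_i$ and $W_i$ have finite multiplicity.
Lemma \ref{Cyclic} gives $E_\VV\cong E_\WW$, and Proposition \ref{Equiv}
applies.
\end{proof}

\section{Virtual Similarity}

Cyclicity played no part in Proposition \ref{Equiv}. This has the following
consequence.

\begin{theorem}\label{Virtual}
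Virtually similar $n$-tuples of commuting shifts of finite multiplicity are
nearly unitarily equivalent.
\end{theorem}
\begin{proof}
Let the tuples be $\VV$ and $\WW$, with models $\Theta$ on $H^2_d$ and $\Psi$
on $H^2_{d'}$. By hypothesis and Proposition \ref{Commutant}, there is a
$T_G:H^2_d\to H^2_{d'}$ with range of finite codimension such that
$G\Theta_i=\Psi_iG$ for all $i$. If $\lambda\in\DD$ and $G(\lambda)$ is not
onto, then $e/(1-\cc{\lambda}z)$ is orthogonal to this range for some non-zero
$e\in\CC^{d'}$. Such functions are linearly independent for distinct
$\lambda$, so $G(\lambda)$ is onto for all but finitely many $\lambda$. Thus
$d\geq d'$. By symmetry $d=d'$, and so $\det G\not\equiv0$.

We now use the standard argument that similarity descends to a subfield. The
equations $Y\Theta_i=\Psi_iY$ are linear in $Y$ with coefficients in $\FF$. A
basis $Y_1,\dots,Y_m$ of their solutions over $\FF$ is therefore also a basis
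of their solutions over the field of meromorphic functions on $\DD$. Since $G$
is such a solution, $\det(\sum_kc_kY_k)$ is a non-zero polynomial in
$c_1,\dots,c_m$. As $\FF$ is infinite, it takes a non-zero value on $\FF^m$.
Hence $E_\VV\cong E_\WW$, and Proposition \ref{Equiv} applies.
\end{proof}

\section{A Decomposition Theorem}

We finish with a short proof of \cite[Thm.~5.4]{Timko}. The splitting by
eigenvalues follows \cite[\S5]{Timko}, and the use of the characteristic
polynomial follows \cite[\S1]{AKM}. An $n$-tuple is \textit{completely
non-unitary} if it has no non-zero reducing subspace on which all its entries
are unitary. A variety in $\CC^s$ is \textit{distinguished} if it lies in
$\DD^s\cup\TT^s\cup\EE^s$, where $\EE=\CC\setminus\cc{\DD}$.

\begin{theorem}\label{Decomp}
Let $\VV$ be a completely non-unitary $n$-tuple of commuting isometries on
$\Hil$ with $\dim Z(\Ann(\VV))=1$. Then $\Hil$ is an orthogonal sum of
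non-zero reducing subspaces $\Hil_\lambda$, indexed by a subset of
$(\{0\}\cup\TT)^n$, with the following properties.
\begin{enumerate}
\item[\rm(1)] $V_i|\Hil_\lambda$ is a shift if $\lambda_i=0$, and equals
$\lambda_iI$ otherwise.
\item[\rm(2)] If the coordinates are ordered so that exactly the first $s$
entries of $\lambda$ vanish, then
$Z(\Ann(\VV|\Hil_\lambda))=\mc{W}\times\{(\lambda_{s+1},\dots,\lambda_n)\}$,
where $\mc{W}\subseteq\CC^s$ is a distinguished variety of pure dimension $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\mu\in\TT$, the space $\ker(V_i-\mu)=\ker(V_i^*-\cc{\mu})$ is invariant
under every $V_j$ and $V_j^*$. Split off these eigenspaces for $i=1,\dots,n$
in turn. This gives summands $\Hil_\lambda$ on which $V_i=\lambda_iI$ if
$\lambda_i\neq0$, while $V_i$ has no eigenvalues if $\lambda_i=0$. On a
non-zero summand the $V_i$ are not all scalar, and the scalar ones only
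contribute the constant coordinates in (2). We restrict to one summand and
discard them. We may thus assume that $\Hil\neq\{0\}$, that no $V_i$ has an
eigenvalue, and that $\mc{W}=Z(\Ann(\VV))$ has dimension at most $1$.

(1) The space $\mc{L}=\bigcap_kV_i^k\Hil$ is $\VV$-invariant. For any $j$, the
isometry $V_i$ maps each of $\mc{L}$ and $V_j\mc{L}$ onto itself, so it
preserves $\mc{N}=\mc{L}\ominus V_j\mc{L}$. With $q$ as in Corollary
\ref{Relation}, we get $q(V_i)\mc{N}\subseteq\mc{N}\cap V_j\mc{L}=\{0\}$.
Since $q(V_i)$ is injective, $\mc{N}=\{0\}$. Thus every $V_j$ is unitary on
$\mc{L}$, which is therefore reducing. Hence $\mc{L}=\{0\}$.

(2) By Proposition \ref{TwoVars}, $\mc{A}\Ann(\VV)$ has finite codimension in
$\mc{A}$ over $\FF$. So among the invariant subspaces $\mc{K}$ with a finite
cyclic set, we can choose one for which $\mc{A}\Ann(\VV|\mc{K})$ has the
largest codimension. Adjoining a vector to the cyclic set does not change this
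ideal. Its intersection with $\CC[\XX]$ is $\Ann(\VV|\mc{K})$, because $V_n$
has no eigenvalues. Hence $\Ann(\VV|\mc{K})=\Ann(\VV)$, and we may assume that
$\VV$ has a finite cyclic set.

Let $i\neq j$, and apply Lemma \ref{Model} with $V_j$ in the role of $V_n$.
For some polynomial $D$ without zeros in $\cc{\DD}$, the expression
$D(X_j)\det(X_iI-\Theta_i(X_j))$ is a polynomial. It lies in $\Ann(\VV)$ by
the Cayley--Hamilton theorem. So if $x\in\mc{W}$ and $|x_j|\leq1$, then $x_i$
is an eigenvalue of the contraction $\Theta_i(x_j)$, which is unitary when
$|x_j|=1$. Thus $|x_j|\leq1$ implies $|x_i|\leq1$, and $|x_j|=1$ implies
$|x_i|=1$. As $i$ and $j$ are arbitrary, $\mc{W}$ is distinguished.

Finally, the proper ideal $\Ann(\VV)$ is radical, since every $p(\Theta)$ is
normal on $\TT$. By the Nullstellensatz, $\mc{W}$ is non-empty and $\Ann(\VV)$
is its ideal. If $x$ were an isolated point of $\mc{W}$, some polynomial $p$
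would vanish on $\mc{W}\setminus\{x\}$ but not at $x$. Then $p(\VV)\neq0$ and
$(V_n-x_n)p(\VV)=0$, so $V_n$ would have an eigenvalue. Therefore $\mc{W}$ has
pure dimension $1$.
\end{proof}

\end{document}
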